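# Sharp bounds, extremal matrices and all values of the weak CSR threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merlet, Nowak and Sergeev characterized the n×n max-plus matrices of critical girth g ≥ 2 whose weak CSR threshold attains the Dulmage–Mendelsohn bound. For g < n such matrices exist only when gcd(g,n) = 1. We determine the largest threshold for every pair (n,g), and also for every cyclicity. We characterize the matrices attaining the maximum for all 1 ≤ g < n, including the open case g = 1. We also determine exactly which integers occur as thresholds of n×n matrices.

## 1. Introduction

Let A be an n×n matrix over the max-plus semiring ℝ ∪ {−∞}, viewed as a weighted digraph with at least one cycle. After subtracting a constant, we assume that the maximum cycle mean is 0. The cycles of weight 0 form the *critical graph*. The *critical girth* g is the largest girth of its strongly connected components.

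Let B be obtained from A by setting the critical rows and columns to −∞. The *weak CSR threshold* T(A), written T₁(A) in [2], is the least T ≥ 0 such that

$$A^t=CS^tR\oplus B^t\qquad\text{for all }t\ge T .$$

The periodic term $CS^tR$ is recalled in Section 2. For a primitive Boolean matrix, T(A) is the classical exponent.

### Known results

Merlet, Nowak and Sergeev [1] proved that T(A) ≤ min(Wi(n), DM(g,n)), where

$$\mathrm{Wi}(1)=0,\qquad \mathrm{Wi}(n)=(n-1)^2+1\ \ (n\ge2),\qquad \mathrm{DM}(g,n)=g(n-2)+n .$$

In [2] they characterized equality in the first bound, and in the second when g ≥ 2. They left g = 1 open. When g < n and gcd(g,n) > 1, their theorem gives only T(A) ≤ DM(g,n) − 1.

Kennedy-Cochran-Patrick, Merlet, Nowak and Sergeev [3] later treated irreducible matrices whose digraph has cyclicity γ. With m = ⌊n/γ⌋, their Schwarz and Kim bounds read

$$T(A)\le\gamma\min\big(\mathrm{Wi}(m),\mathrm{DM}(g/\gamma,m)\big)+(n\bmod\gamma).\tag{1}$$

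To my knowledge these are the best bounds in terms of n, g and γ.

In the unweighted case, Shao [5] characterized equality in the Dulmage–Mendelsohn bound for g ≥ 2. The set of exponents was studied by Dulmage and Mendelsohn [4], Lewin and Vitek [6], Shao [7] and Zhang [8]. That work is the model for Theorem 3. No novelty is claimed here for unweighted special cases.

### New results

For 1 ≤ g < n, let r be the largest integer r ≤ n coprime to g. Put

$$M(n,g)=(g-1)r+2(n-g)=\mathrm{DM}(g,n)-(g-1)(n-r),$$

and put M(n,n) = Wi(n).

**Theorem 1.**

(a) The maximum of T(A) over n×n matrices of critical girth g is M(n,g). It is attained by a matrix with a primitive digraph.

(b) Let γ divide g, with g ≤ n and 2γ ≤ n. The maximum of T(A) over irreducible n×n matrices of critical girth g and cyclicity γ is

$$\gamma\,M(\lfloor n/\gamma\rfloor,\;g/\gamma)+(n\bmod\gamma).$$

For example, when (n,g) = (10,6) the previous bound was 57, and the maximum is 43.

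To describe the extremal matrices, fix 1 ≤ g < n and write M = M(n,g). A *template* is a walk W = v₀…v_L in the digraph of A of the following form.

- If g ≥ 2, put O = {r+1,…,n}. Then $W=X\,(g{+}1\,\dots\,r)\,(1\,\dots\,r)^g\,Y$, where X and Y each list the nodes of O once, in some order.
- If g = 1, put O = ∅. Then W = X 1 Y, where X and Y each list the nodes 2,…,n once, in some order.

In both cases L = M + g − 1. Let π(α) be the weight of v₀…v_α. A position α is an *anchor* if α ∈ {0,L} or v_α ∉ O. Two anchors α < β form an *admissible pair* if v₀…v_α or v_β…v_L contains one of the nodes 1,…,g.

Let E_ℓ(u,v) be the largest weight of a walk of length ℓ from u to v whose inner nodes lie in O. Thus E₁ = A, and $E_\ell=A_{\bullet O}A_{OO}^{\ell-2}A_{O\bullet}$ for ℓ ≥ 2.

**Theorem 2.** Let A have critical girth g, with 1 ≤ g < n. Then T(A) = M if and only if, after renumbering the nodes, there is a template such that:

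1. the cycle 1 2 … g 1 is critical;
2. for every admissible pair α < β and every ℓ ≡ β − α (mod g) with 1 ≤ ℓ ≤ g|O| + 1,
$$E_\ell(v_\alpha,v_\beta)\le\pi(\beta)-\pi(\alpha),$$
with strict inequality if ℓ < β − α;
3. $\hat A^{M-1}(v_0,v_L)<\pi(L)$, where Â is the principal submatrix on {g+1,…,n}.

If gcd(g,n) = 1, then O is empty and condition 2 concerns single entries of A. For g ≥ 2 this is the case covered by the main theorem of [2]. The cases g = 1 and gcd(g,n) > 1 are new. The remaining case g = n is settled in [2].

For coprime g, q ∈ {1,…,n} and 0 ≤ k < g, define the integer interval

$$I_n(g,q,k)=\big[\,kq,\ \ kq+2n-g-\min(g,q)\,\big].$$

**Theorem 3.** Let n ≥ 3. A positive integer is the threshold of some n×n matrix if and only if it lies in one of the intervals I_n(g,q,k).

For n = 4, 5, 6 the sets of positive thresholds are [1,10], [1,17] and [1,21] ∪ [24,26]. So there are gaps, but they differ from the Boolean ones. For instance, n² − 2n is always a threshold, whereas for n ≥ 4 it is never the exponent of a primitive n×n matrix [4].

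## 2. Minimal walks

Write |V| and p(V) for the length and weight of a walk V. Closed walks have weight at most 0, and those in the critical graph have weight 0.

Write P_t for the term $CS^tR$; the letters C, S, R are reused below. Let σ be any common multiple of the critical cycle lengths. We use the following facts from [1, Theorem 6.1], [2, §2] and [3, §2.3].

- P_t(i,j) is the largest weight of a walk from i to j that meets a critical node and has length ≡ t (mod σ).
- P_{t+1} = AP_t = P_tA.
- T(A) ≤ t if and only if A^t ≥ P_t entrywise.

If T = T(A) ≥ 1, a *witness* is a pair (i,j) with $A^{T-1}(i,j)<P_{T-1}(i,j)$.

In Sections 2, 3 and 5, Z is any critical cycle and g denotes its length. A *Z-walk* is a walk containing a node of Z. Inserting copies of Z shows that a Z-walk from i to j of length ≡ t (mod g) has weight at most P_t(i,j).

The *competitors* of a Z-walk are the Z-walks with the same ends and the same length modulo g. Define the *cost*

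$$\kappa(V)=(-p(V),|V|)\in\mathbb R^2,$$

ordered lexicographically. Nonempty closed walks have positive cost. A Z-walk W is *minimal* if no competitor is cheaper. These are the "twice optimal" walks of [2]. Put

$$\tau(W)=|W|-g+1.$$

Among any g integers, some nonempty subfamily has sum divisible by g. So every sufficiently long Z-walk has a shorter and cheaper competitor, obtained by deleting closed subwalks. Hence every Z-walk has a minimal competitor.

We write S + U for the insertion of a closed walk U into S at a common node, and S + K·U for the insertion of K consecutive copies. Two Z-walks with the same ends and the same cost are *equivalent*, written ≈. Equivalence preserves minimality.

The next two lemmas restate arguments from [1, 2].

**Lemma 4.** Let (i,j) be a witness, let t = T(A) − 1, and let V be a walk realizing P_t(i,j). Let Z lie in a critical component met by V. Then there is a minimal Z-walk W from i to j with p(W) > A^t(i,j) and τ(W) ≥ T(A).

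*Proof.* Insert σ copies of a critical closed walk into V so that it meets Z, and let W be a minimal competitor. Then p(W) ≥ P_t(i,j) > A^t(i,j). If |W| ≤ t, inserting copies of Z gives a walk of length t and weight p(W), which is impossible. So |W| ≥ t + g. ∎

**Lemma 5.** Every minimal Z-walk satisfies W ≈ S + U₁ + … + U_k, where S is a Z-walk through a node x, the U_i are nonempty closed walks containing x only at their ends, and

$$0\le k\le g-1,\qquad \tau(W)\le kn+2(n-g).$$

No node occurs more than g + 1 times in W.

*Proof.* If x occurs N(x) ≥ 1 times, its consecutive occurrences delimit N(x) − 1 closed walks. If x ∈ Z, deleting all of them leaves a Z-walk. If x ∉ Z, all but at most one can be deleted.

Choose x to maximize the number k of closed walks deletable in this way. By minimality, no nonempty subfamily of them has total length divisible by g, so k ≤ g − 1. Nodes of Z occur at most k + 1 times, and other nodes at most k + 2 times. Summing gives |W| + 1 ≤ kn + 2n − g. ∎

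## 3. The structure of long minimal walks

The following elementary lemma is in the spirit of Savchev and Chen's theorem on long zero-sum-free sequences [9].

**Lemma 6.** Suppose k positive elements of a totally ordered abelian group (repetitions allowed) have fewer than 2k distinct subset sums, counting 0. Then all of them are integer multiples of the least one, e.

*Proof.* Suppose only u < k of them are multiples of e. These have at least u + 1 subset sums. Adjoining one non-multiple doubles the number of sums. Each remaining element x exceeds e, so adjoining it creates the two new sums m + x and m − e + x, where m is the current total. This gives at least 2(u+1) + 2(k−u−1) = 2k sums. ∎

Put θ = 3n − 6 if g = 2, and θ = ⌊g/2⌋n + 2(n−g) if g ≥ 3.

**Proposition 7.** Let g ≥ 2, and let W be a minimal Z-walk with τ(W) > θ. Then W ≈ S + K·C, where C is a cycle of length q coprime to g, 1 ≤ K < g, and S meets both Z and C. Moreover:

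(a) every nonempty closed subwalk of S contains in its interior all occurrences in S of nodes of Z, or all occurrences in S of nodes of C;

(b) τ(W) ≤ Kq + 2n − g − μ, where μ = min(g,q).

*Proof.* **Step 1: the cycle C.** Take the decomposition of Lemma 5.

If g = 2, then τ(W) > θ forces k = 1. Let C be a cycle occurring as a subwalk of U₁. Its length is odd by minimality. Deleting it gives a representation with K = 1.

If g ≥ 3, then k > g/2. Two subfamilies of the U_i with congruent total lengths have the same cost, since either can be replaced by a copy of the other. So the costs κ(U_i) have at most g < 2k subset sums. By Lemma 6, they are all multiples of κ(C), where C is the cheapest U_i. Thus W ≈ S + K·C with K ≥ k.

Put q = |C|. By minimality, 0, q, …, Kq are distinct modulo g. Since K > g/2, this gives gcd(q,g) = 1 and K < g.

Suppose C repeated an inner node. That node would occur at least 2K ≥ g + 1 times in K·C. These occurrences would delimit g closed walks, any of which can be deleted without affecting S. This contradicts minimality, so C is a cycle.

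**Step 2: proof of (a).** Keeping C fixed, choose a representation W ≈ S + K·C, with S meeting Z and C, in which K is as large as possible. Then g/2 ≤ K < g.

Suppose a closed subwalk D violates (a). Deleting D leaves a walk S′ that meets Z and C. Write |D| ≡ bq (mod g) with 0 ≤ b < g.

If b = 0, delete D. If b ≥ g − K, delete D and g − b copies of C. In either case we get a cheaper competitor. Hence 1 ≤ b < g − K ≤ K.

We may therefore replace D by b copies of C, or b copies of C by a second copy of D. So κ(D) = bκ(C). Then W ≈ S′ + (K+b)·C, contradicting the choice of K.

**Step 3: proof of (b).** By (a), no node occurs four times in S.

Suppose no node occurs three times. A node of Z and a node of C cannot both occur twice, since by (a) each pair of occurrences would lie strictly inside the other. So all nodes of Z, or all nodes of C, occur at most once. This gives |S| + 1 ≤ 2n − μ, which is (b).

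Now suppose some node occurs three times. One of its two closed subwalks encloses all Z-occurrences, and the other encloses all C-occurrences. So the s nodes common to Z and C do not occur in S. By (a), the other nodes of Z ∪ C occur at most once. Since s ≤ μ,

$$|S|+1\le 3(n-g-q+s)+(g+q-2s)\le 2n-\mu+\big(n-2\max(g,q)\big).\tag{2}$$

This gives (b) unless max(g,q) < n/2. In that case (2) and K ≤ g − 1 give

$$\tau(W)\le (g-3)q+3n-3g+\mu .$$

For g = 2 this is at most 3n − 6. For g ≥ 3 it is at most (g−1)n/2 + 2(n−g). Both contradict τ(W) > θ. ∎

## 4. The upper bound and its equality case

In this section g < n is the critical girth and M = M(n,g). For g = n, the upper bound in Theorem 1(a) is the bound Wi(n) of [1].

We have r > g and n − r < g, so r > n/2. For g ≥ 2 we claim that θ < M. If g = 2, then M ≥ 3n − 5. If g ≥ 3, the residues ±1 show that n − r ≤ g − 2. Hence gn ≤ gr + g(g−2) < 2(g−1)r, which gives the claim.

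**Proposition 8.** Let Z be a critical cycle of length g. Every minimal Z-walk W has τ(W) ≤ M. If equality holds, then W is equivalent to a template, for a numbering in which Z has node set {1,…,g}.

*Proof.* Let g = 1. The node of Z occurs once in W, and every other node occurs at most once on each side of it. Both assertions follow.

Let g ≥ 2. We may assume τ(W) > θ and apply Proposition 7. If q < g, then

$$\tau(W)\le (g-2)q+g+2(n-g)\le (g-1)^2+1+2(n-g)<M,$$

because r ≥ g + 1. If q > g, then τ(W) ≤ Kq + 2(n−g) ≤ M.

Suppose τ(W) = M. Then q = r, K = g − 1 and |S| + 1 = 2n − g. As r > n/2, inequality (2) excludes triple occurrences. As r > g, Step 3 then shows that each node of Z occurs exactly once in S and every other node exactly twice.

For v ∉ Z, let D_v be the closed subwalk between the two occurrences of v. By (a), D_v encloses all Z-occurrences if v ∈ C∖Z. The same holds for every other v ∉ Z, because a subwalk enclosing all C-occurrences encloses D_u for some u ∈ C∖Z. Consequently S = X′QY′, where Q lists the nodes of Z, and each of X′, Y′ lists all the other nodes.

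The cycle C meets Z, since r + g > n. We claim that

$$\kappa(D_v)=\kappa(C)\qquad\text{for all }v\in C\setminus Z.\tag{3}$$

Attach the g − 1 copies of C at v. Deleting D_v and at most g − 2 of these copies leaves a Z-walk. So |D_v| + jr ≢ 0 (mod g) for 0 ≤ j ≤ g − 2, which forces |D_v| ≡ r. Now D_v can be replaced by a copy of C, and a copy of C by D_v. This proves (3).

Fix v ∈ C∖Z. The walk S + (g−1)·D_v is minimal. If D_v repeated an inner node, that node would occur at least 2g > g + 1 times, contrary to Lemma 5. So D_v is a cycle of length r containing Q. Replace C by D_v. The proof of (3) applies to this new C.

Write D_v = R₂QR₁v as a sequence of nodes, where R₂ begins with v. By (3), the two occurrences in S of each node of R₁ or R₂ are r positions apart. Hence S = X R Q R Y with R = R₁R₂, where X and Y each list the nodes outside C. Number the nodes so that QR = 1…r. Then W ≈ X R (QR)^g Y, which is a template. ∎

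### The upper bound in Theorem 1(a)

We may assume T(A) ≥ 1. Let Z be a cycle of length g in a critical component Γ. Take a witness and a walk V as in Lemma 4.

If V meets Γ, then Lemma 4 and Proposition 8 give T(A) ≤ τ(W) ≤ M.

Otherwise V meets another critical component, of girth g′ ≤ g. Carry out the proof of Lemma 4 in the submatrix obtained by deleting the nodes of Γ. It has n′ ≤ n − g < r nodes. Lemma 5 then gives

$$T(A)\le (g'-1)n'+2(n'-g')<M.\qquad∎$$

### Proof of Theorem 2

**Necessity.** Suppose T(A) = M. The argument just given produces a minimal Z-walk W with τ(W) = M and p(W) > A^{M−1}(v₀,v_L). By Proposition 8 we may take W to be a template. Condition 3 follows at once.

For an admissible pair, replacing v_α…v_β by any walk with the same ends and congruent length gives a competitor. So minimality gives condition 2.

Condition 1 is clear if g = 1. Otherwise, suppose Z has an arc (u,v) with v ≢ u + 1 (mod g). Choose j ∈ {1,…,g−1} with v − u + jr ≡ 1 (mod g). The subwalk of W from the first u to the (j+1)-th v has length v − u + jr > 1. By condition 2 it is strictly heavier than the arc (u,v). Substituting it into Z gives a closed walk of positive weight, which is impossible.

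**Sufficiency.** Let Z be the cycle in condition 1, and put t = M − 1 = L − g. Then P_t(v₀,v_L) ≥ π(L). By the upper bound, it suffices to show that every walk V of length t from v₀ to v_L has p(V) < π(L). If V avoids Z, this is condition 3. So assume that V meets Z.

First, condition 2 extends to all ℓ ≥ 1 with ℓ ≡ β − α. Indeed, a walk with more than g|O| inner nodes, all in O, visits some inner node at two times congruent modulo g. Deleting the part between them shortens the walk without lowering its weight.

Cut V at the times 0 and t and at every visit to a node outside O. Assign the anchor 0 to time 0 and the anchor L to time t. To any other cut time s, at a node u, assign a position α ≡ s (mod g) with v_α = u.

Such a position exists because gcd(r,g) = 1. It is unique, except that for u ∉ Z the first and last occurrences of u in W may both qualify. In that case choose the first if s precedes the first visit of V to Z, and the last otherwise.

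Consider a piece of V, of length ℓ, between consecutive cuts with anchors α and β. Then ℓ ≡ β − α (mod g). We claim that its weight is at most π(β) − π(α), strictly so if ℓ < β − α.

- If β ≤ α, the piece and v_β…v_α form a closed walk, which has weight at most 0.
- If α < β, the pair is admissible. Otherwise α would precede, and β would follow, all Z-positions of W. By our assignment, the first visit of V to Z would then lie strictly inside the piece, although it is a cut. So condition 2 applies.

The lengths ℓ sum to L − g, while the differences β − α sum to L. Hence at least one of the inequalities is strict. Summing them gives p(V) < π(L). ∎

## 5. A matching lower bound

Proposition 7 gives the right endpoints of the intervals in Theorem 3. The next result gives the left endpoints.

**Proposition 9.** Let S + K·C be a minimal Z-walk as in Proposition 7. If 2Kq ≥ n(n+1), then T(A) ≥ Kq.

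*Proof.* Since gq > n²/4, we have g + q > n, so C meets Z. A diagonal scaling changes neither T(A) nor the weights of closed walks. So we may assume that all arcs of Z have weight 0. Put ω = Kp(C). All congruences below are modulo g.

Minimality has two consequences.

(i) If a closed walk D meets C and |D| ≡ bq with 1 ≤ b < K, then κ(D) ≥ bκ(C). This follows from the competitor S + (K−b)·C + D.

(ii) If a closed walk V meets Z and |V| ≡ Kq, then p(V) ≤ ω, and equality implies |V| ≥ Kq − g. This follows from the competitor S + Z + V.

Call a closed walk as in (ii) *tight* if p(V) = ω.

**Claim.** Every tight walk has length at least Kq.

Otherwise, let V be tight of length Kq − g, so that κ(V) < Kκ(C). If V visits x exactly N(x) times, counted cyclically, it splits into N(x) closed walks at x. If x ∉ Z, set aside one of these that meets Z. Consider the nonempty partial sums of the lengths of the remaining ones.

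These sums are distinct and nonzero modulo g, since otherwise a deletion would contradict (ii). So there are at most g − 1 of them.

If x ∈ C, none of them is congruent to bq with 1 ≤ b < K. Otherwise V would split into two closed walks to which (i) applies, giving κ(V) ≥ Kκ(C). So for x ∈ C there are at most g − K of them.

Summing over x gives

$$Kq-g\le q(g-K)+(n-q)(g-1)+(n-g).$$

That is, 2Kq ≤ ng + q. Since g ≠ q, the right side is less than n(n+1). This contradiction proves the claim.

Now suppose T(A) ≤ Kq − 1. Write Z = z₀z₁…z_g with z_g = z₀. For 0 ≤ b < g, the path along Z from z_{b+1} to z_b meets C. Inserting K·C into it shows that $P_{Kq-1}(z_{b+1},z_b)\ge\omega$. So there is a walk V_b from z_{b+1} to z_b of length Kq − 1 and weight at least ω. By (ii), its weight is exactly ω.

We construct, for b = 1,…,g, a walk U_b from z_b to z₀ of length Kq − b and weight ω. Take U₁ = V₀.

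Suppose U_b is given, with b < g. Label the node x at step s of U_b by (x, s+b mod g). Label the node x at step s of V_b by (x, s+b+1 mod g).

No label repeats within either walk. Otherwise we could delete the part between the repetitions and close up along Z, obtaining a tight walk shorter than Kq. Together the two walks carry 2Kq − b + 1 > ng labels, so they share one. Split them there, as U_b = U′U″ and V_b = V′V″.

Consider two closed walks: U′V″, and V′U″ followed by the b + 1 arcs of Z from z₀ to z_{b+1}. Both meet Z, and both have length ≡ Kq because the labels agree. Their weights sum to 2ω, so both are tight by (ii). Their lengths sum to 2Kq, so both have length Kq by the claim. Thus we may take U_{b+1} = V′U″.

Finally, U_g is a tight walk of length Kq − g, contradicting the claim. ∎

## 6. Constructions

Call a matrix *primitive* if its digraph is primitive.

**Lemma 10.** Let A be a primitive m×m matrix with T = T(A) ≥ 1. For n ≥ m and 0 ≤ s ≤ 2(n−m), there is an n×n matrix with the same critical graph and threshold T + s. If s = 2(n−m), it can be chosen primitive.

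*Proof.* Let (i,j) be a witness. Add a node x, an arc x → i of weight 0, and an arc j → x of weight −H. The new matrix is primitive.

By primitivity, the entries of the old matrices P_t are finite, and they take finitely many values. For large H, every walk using j → x is lighter than all these values. So the critical graph and the old entries of P_t are unchanged. On the old nodes, the inequality A^t ≥ P_t still holds for t ≥ T, and it still fails at (i,j) for t = T − 1.

For both A^t and P_t, row x at time t + 1 is row i at time t. Likewise, column x at time t + 1 is column j at time t, minus H. So the new threshold is T + 2, with witness (x,x).

Adding only the arc x → i raises the threshold by 1. Adding an isolated node leaves it unchanged. These last two operations do not need primitivity, so we perform them after all operations of the first kind. ∎

**Lemma 11.** Let g < q < 2g with gcd(g,q) = 1. Let 1 ≤ k < g and 0 ≤ s ≤ 2(q−g). Some primitive q×q matrix has threshold kq + s.

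*Proof.* Write s = s₁ + s₂ with 0 ≤ s₁, s₂ ≤ q − g. Put

$$J=[x_0,y_0]=[-s_1,\ kq+g-1+s_2],\qquad \Lambda=y_0-x_0=kq+s+g-1.$$

Call the intervals [mq, mq+g−1], m ∈ ℤ, *blocks*. Every block that meets J lies in J. Define a digraph on ℤ with three kinds of arcs:

- *steps* x → x + 1;
- *returns* from the right end of each block to its left end;
- *jumps* x → y, whenever y > x, y − x ≡ 1 (mod g), and [x,y] meets a block but lies in no translate J + mq.

Give an arc x → y the weight ⌊x/q⌋ − ⌊y/q⌋. Every walk from x to y then has this same weight, and has length ≡ y − x (mod g).

Let A be the quotient modulo q, keeping the heaviest of any parallel arcs. Walks in A lift with the same weight, and projecting a walk does not lower its weight. All arc weights are at most 0. A closed walk of weight 0 lifts to a closed walk, which must lie in one block. So the critical graph is the g-cycle Z formed by a block. There is also a Hamiltonian q-cycle, so A is primitive.

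*Upper bound.* We show that any walk from x to y meeting a block can be replaced by one of length at most Λ that also meets a block. Padding with Z then gives T(A) ≤ Λ − g + 1.

This is clear if x and y lie in one block, or if 0 ≤ y − x ≤ Λ. Otherwise y − x > Λ. Translate so that g − q ≤ x ≤ g − 1.

- If y > y₀, choose z ∈ [0,g−1] with y − z ≡ 1 (mod g). Then z → y is a jump, since z < x₀ + q. We can reach z from x in at most q − 1 arcs.
- If y ≤ y₀, then x < x₀. Also y > x + Λ ≥ kq, because q < 2g. Choose z ∈ [kq, kq+g−1] with z − x ≡ 1 (mod g). Then x → z is a jump, since z > y₀ − q. We can reach y from z in at most q − 1 arcs.

In both cases the new length is at most q ≤ Λ.

*Lower bound.* Let t = Λ − g, and let ω be the weight of the walk of steps from x₀ to y₀. Then P_t(x₀,y₀) ≥ ω, reading nodes modulo q.

A walk of length t between these nodes of A lifts to a walk from x₀ to some y. We have y ≡ y₀ modulo both q and g. So y = y₀ + mgq for some integer m, and the weight is ω − mg.

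If m = 0, the lift stays in J and uses no jump, so its length is at least Λ > t. If m < 0, then y ≤ −1 and the lift stays in [g−q,−1], so its length is at most q − g − 1 < t. Hence m > 0, and A^t(x₀,y₀) < ω. Therefore T(A) = Λ − g + 1 = kq + s. ∎

**Lemma 12.** Let q < g < 2q with gcd(g,q) = 1. Let 1 ≤ k < g and 0 ≤ s ≤ g − q. Some primitive g×g matrix of critical girth g has threshold kq + s.

*Proof.* Put d = g − q. On ℤ/g, draw an arc x → x + 1 + hd of weight −h in the following cases:

- h = 0 or k < h < g, for every x;
- h = 1 and 0 ≤ x ≤ d − s. Call these arcs *chords*.

The critical graph is the Hamiltonian cycle given by h = 0. A chord creates a q-cycle, so the matrix is primitive.

A walk from x to y of weight −h has length ≡ y − x − hd (mod g). For 0 ≤ h < g, let ℓ(x,y,h) be the least length of such a walk. These values of h give each residue once. For t in the corresponding residue class, P_t(x,y) = −h, and A^t(x,y) attains this value exactly when t ≥ ℓ(x,y,h). So it suffices to show that the maximum of ℓ is kq + s + g − 1.

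If h = 0 or h > k, then ℓ ≤ g. If 1 ≤ h ≤ k, the walk consists of exactly h chords and some arcs of weight 0.

Unroll the cycle onto ℤ. A chord starts in a window [mg, mg+d−s]. It ends beyond that window, but not beyond (m+1)g, since 2d < g. So successive chords use different windows, and they can use consecutive ones.

Take d − s − g < x ≤ d − s. If x > 0 and h = 1, then ℓ ≤ g. Otherwise the reachable endpoints are exactly the integers Y ≥ (h−1)g + d + 1, and the length is Y − x − hd. So ℓ is largest for x = d − s − g + 1 and Y = hg + d, where it equals hq + s + g − 1. Taking h = k completes the proof. ∎

## 7. Completion of the proofs

### Attainment in Theorem 1(a)

Let g < n. Take the cycle 1…r1 together with the arc g → 1, all with weight 0. This is the classical primitive digraph of girth g and exponent DM(g,r) (see [4, 5]). Lemma 10 gives a primitive n×n matrix of critical girth g with threshold

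$$\mathrm{DM}(g,r)+2(n-r)=M(n,g).$$

For g = n ≥ 3, use Lemma 12 with q = k = n − 1 and s = 1. For g = n = 2, take a₁₂ = a₂₁ = 0, a₁₁ = −1 and a₂₂ = −∞. ∎

### Proof of Theorem 1(b)

Write n = γm + ρ with 0 ≤ ρ < γ, and put M′ = M(m, g/γ). Let A₁,…,A_γ be the diagonal blocks of A^γ on the cyclic classes. The following facts are proved in [3, Proposition 2.1, Lemma 3.1 and the proof of Theorem 3.2].

- Each A_s has critical girth g/γ.
- T(A) ≤ γ(T(A_s) + 1) for every s.
- If the smallest block has size m, then T(A) ≤ γ max T(A_s) + ρ, where the maximum is over the blocks of size m.

The function M is strictly increasing in its first argument. If some block has size less than m, the second fact and part (a) give T(A) ≤ γM′. Otherwise the third fact and part (a) give T(A) ≤ γM′ + ρ.

For attainment, take a primitive m×m matrix A′ of critical girth g/γ and threshold M′, with witness (i,j). Use nodes (v,s) with 0 ≤ s < γ. Draw arcs (v,s) → (v,s+1) of weight 0 for s < γ − 1, and arcs (u,γ−1) → (v,0) of weight a′_{uv}.

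This matrix is irreducible, with cyclicity γ and critical girth g. The inequality A^t ≥ P_t fails from (i,0) to (j,γ−1) at t = γM′ − 1.

If ρ > 0, add a path x₁ → … → x_ρ → (i,0) with arcs of weight 0, and an arc (i,γ−ρ−1) → x₁ of weight −H. For large H, irreducibility, cyclicity and the critical graph are preserved. The inequality now fails from x₁ to (j,γ−1) at t = γM′ + ρ − 1. ∎

### Proof of Theorem 3

Put N = n(n+1)/2. Since n ≥ 3, we have n²/2 < N − 1. Call I_n(g,q,k) *good* if k = 0 or max(g,q) < 2 min(g,q).

**Step 1: positive elements of good intervals are thresholds.** For k ≥ 1, apply Lemma 11 or 12 and then Lemma 10.

For k = 0, the interval lies in [0, 2n−2]. The 2×2 matrix with all entries 0 has threshold 1, and the 2×2 example above has threshold 2. Lemma 10 then gives all values 1,…,2n−2.

**Step 2: good intervals cover [1, N−2].** Let q be the odd one of n − 1 and n, and let g = (q+1)/2. The intervals I_n(g,q,k) = [kq, kq+2n−q−1], for 0 ≤ k < g, are good and leave no gaps. They cover [0, N−1] if n is odd, and [0, n(n−1)/2 + 1] if n is even.

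Let n be even. If n ≥ 6, let h be the largest power of 2 with h ≤ n/2 − 2. Then n − 1 − h is coprime to n − 1, and 2h ≥ n/2 − 1. So the good interval I_n(n−1−h, n−1, n/2) contains [n(n−1)/2, n²/2]. For n = 4 this interval is not needed.

Finally, let g be the odd one of n/2 + 1 and n/2 + 2. It is less than n and coprime to n. The good interval I_n(g, n, n/2) contains [n²/2, n²/2 + n − 4], which reaches N − 2.

**Step 3: intervals that are not good add nothing.** If q ≥ 2g, the right endpoint is at most g(n−2) + n ≤ n²/2. If g ≥ 2q, it is at most (g−2)n/2 + 2n − g ≤ n²/2. By Steps 1 and 2, every positive element of every interval is therefore a threshold.

**Step 4: every positive threshold lies in an interval.** By Step 2 we may assume T = T(A) ≥ N − 1. Lemma 4 gives a critical cycle Z, of some length g, and a minimal Z-walk W with τ(W) ≥ T > n²/2.

If g = 1, Lemma 5 would give τ(W) ≤ 2n − 2 ≤ n²/2. So g ≥ 2. Also θ ≤ n²/2: for n = 3 we have θ = 3, and for n ≥ 4 we have θ ≤ g(n−4)/2 + 2n ≤ n²/2.

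Proposition 7 therefore applies and gives

$$T\le Kq+2n-g-\min(g,q).$$

If T < Kq, then Kq ≥ N, and Proposition 9 gives T ≥ Kq, a contradiction. Hence T ∈ I_n(g,q,K). ∎
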